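# Witt classes and twists of flat bundles

Claude

*Autonomous unpublished manuscript*

## Introduction.

Take a flat $G$-bundle over a closed oriented surface $\Sigma_g$ of genus $g$. Cut it along a simple closed curve, and glue it back by an element that commutes with the monodromy of the curve. The new bundle is a *twist* of the old one. For Lie groups, twists give the deformations of Fenchel–Nielsen and Goldman [Go86]. The definition needs no topology on $G$, so for groups over an arbitrary field, twist classes can stand in for the connected components of the space of flat bundles.

Goldman proved that the components of the space of flat $PSL(2,\mathbf R)$-bundles are indexed by the Euler class [Go88]. Over an infinite field $K$ the Euler class is replaced by Nekovář's Witt class [Ne], one of the tautological classes of Dymara and Januszkiewicz [DJ1]. In [DJ2] they name Goldman's theorem as their model, and show that the Witt class is the universal twist-invariant characteristic class of $SL(2,K)$. Universality compares cohomology classes with one another. It does not say that two bundles with the same Witt class are related by twists.

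We prove that they are, once a fixed number of trivial handles is added, and we treat all simply connected Chevalley groups. Let $P^{(s)}$ denote the connected sum of a bundle $P$ with the trivial bundle over $\Sigma_s$. Throughout the paper, $K$ is an infinite field of characteristic different from $2$.

**Theorem A** (Theorem 6.2). *For every irreducible reduced root system $\Phi$ there is an integer $s$ with the following property. Let $G$ be the simply connected Chevalley group of type $\Phi$ over any $K$, and let $P,P'$ be flat $G$-bundles over a surface of any genus.*

*a) If $G=Sp(2n,K)$, $n\ge1$, then $P^{(s)}$ and $P'^{(s)}$ are related by a sequence of twists if and only if $P$ and $P'$ have the same Witt class.*

*b) In all other types, $P^{(s)}$ is related by a sequence of twists to the trivial bundle.*

If $s$ may depend on the bundles, the statement follows from [DJ2], from Matsumoto's theorem [Ma], and from a bordism argument of Livingston [Li] (see also [DT]). That argument spends as many handles as a 3-manifold bounding the bundle requires, and gives no control on this number. The content of Theorem A is that one $s$ serves all genera and all fields. A surface of genus a million can be rearranged completely while using only $s$ spare handles.

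Our second result is a local–global principle. In [DJ1] the Euler classes are shown to be non-zero by means of Takeuchi's rational Fuchsian groups [Ta]. Rational points are dense in Hitchin components of several groups ([RBC], [AZ]), and Audibert and Zshornack ask about other components. For $SL(2)$ we approximate at any finite set of places, and prescribe the Witt class as well. Here $I^2(K)$ is the square of the fundamental ideal of the Witt ring $W(K)$.

**Theorem B** (Theorem 7.2). *Let $K$ be a number field, $S$ a finite set of places containing the real ones, $g\ge5$, and $w\in I^2(K)$. For $v\in S$ let $\rho_v\colon\pi_1\Sigma_g\to SL(2,K_v)$ be absolutely irreducible, with Witt class the image of $w$. Then there are representations $\pi_1\Sigma_g\to SL(2,K)$ with Witt class $w$ that are arbitrarily close to all the $\rho_v$.*

Theorem A falls short of a literal analogue of Goldman's theorem. The number $s$ comes from a compactness argument and is not explicit, and we do not know whether it can be taken to be $0$.

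The plan of the paper is as follows.

Part I encodes bundles as words (Section 1) and recalls the bordism argument (Section 2).

Part II introduces the Witt class of symplectic bundles (Section 3). Reading a bundle handle by handle gives a path in $W(K)$. In Section 4 we show that, up to a bounded error, these paths are the paths of partial sums of diagonal forms.

Part III proves Theorem A. Section 5 treats bounded genus. In Section 6 a subsurface of bounded genus is swept across the whole surface. It converts one bundle into another whenever their paths stay close. Witt's chain equivalence theorem then joins two paths through a sequence of close ones.

Part IV proves Theorem B.

## I. Twists.

### 1. Words.

In this part $G$ is any group. Let $\Sigma_{g,1}$ be the surface of genus $g$ with one boundary component, based at a boundary point and equipped with standard generators of its fundamental group.

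**Definition 1.1.** A *word* of genus $g$ is a sequence $x=(a_1,b_1)\cdots(a_g,b_g)$ of pairs of elements of $G$. Equivalently, it is a flat bundle over $\Sigma_{g,1}$ trivialized at the base point. We put
$$\partial x=\prod_i[a_i,b_i],\qquad \bar x=(b_g,a_g)\cdots(b_1,a_1),\qquad \epsilon=(1,1),$$
where $[a,b]=aba^{-1}b^{-1}$. The word is *closed* if $\partial x=1$. We write $x\sim y$ if $x$ and $y$ are related by twists along simple closed curves in the interior of $\Sigma_{g,1}$.

We denote by $x_j$ the $j$-th pair of $x$, and by $x_{\le j}$, $x_{>j}$ the obvious subwords. Concatenation is boundary connected sum, so it respects $\sim$. A closed word $x$ defines a bundle over $\Sigma_g$ and a class $[x]\in H_2G$. Equivalent closed words define bundles related by twists.

**Fact 1.2.**

*a) Changing the standard generators by an automorphism that fixes the boundary word does not change the class of a word.*

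*b) If $a$ and $b$ commute, then $(a,b)\sim\epsilon$.*

*c) If $x$ is closed, then $yx\sim xy$ for every word $y$.*

*d) If $x$ is closed and its bundle extends over a handlebody bounded by $\Sigma_g$, then $x\sim\epsilon^g$.*

*e) For every word $x$ of genus $g$ we have $x\bar x\sim\epsilon^{2g}$.*

Proof. a) Such an automorphism is induced by a diffeomorphism fixing the boundary, hence by a product of Dehn twists. A Dehn twist acts on a bundle as the twist by the monodromy of its curve, or by the inverse.

b) Twisting along the second curve gives $(a,b)\sim(1,b)$. Twisting along the first curve gives $(1,b)\sim(1,1)$.

c) Let $x'$ be the conjugate of $x$ by $\partial y$. By (a), $yx\sim x'y$. The boundary of $x'$ has trivial monodromy, so a twist along it conjugates $x'$ back to $x$.

d) A diffeomorphism carries the first curves of the standard handles to a complete system of meridians. Hence $x\sim(1,d_1)\cdots(1,d_g)$ by (a), and we apply (b).

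e) The word $x\bar x$ describes the double of $x$. The double extends over the handlebody $\Sigma_{g,1}\times[0,1]$. ◇

### 2. Null-bordant bundles.

Let $T(G)\subseteq H_2G$ be the subgroup generated by the classes of commuting pairs. The quotient $H_2G/T(G)$ is the group $Eq(G)$ of [DJ2]; it is also known as the homological Bogomolov multiplier [Mo]. The image of $[x]$ in $Eq(G)$ is invariant under twists [DJ2, Theorem 5.1]. The following converse is Livingston's argument.

**Lemma 2.1.** *Let $x$ be a closed word of genus $g$ with $[x]\in T(G)$. Then $x\epsilon^k\sim\epsilon^{g+k}$ for some $k$.*

Proof. By Fact 1.2(b), appending a commuting pair is equivalent to appending $\epsilon$. We may therefore assume that $[x]=0$. Since $H_2G$ is the oriented bordism group $\Omega_2(BG)$, the bundle extends over a compact connected oriented 3-manifold $N$ with boundary $\Sigma_g$.

Choose a Heegaard splitting of $N$. One side is a handlebody. The other is a collar of $\Sigma_g$ with $k$ one-handles, whose feet we slide into the disc $\Sigma_g\setminus\Sigma_{g,1}$. The Heegaard surface then carries a word $x(1,d_1)\cdots(1,d_k)$. This word is equivalent to $x\epsilon^k$ by Fact 1.2(b), and to $\epsilon^{g+k}$ by Fact 1.2(d). ◇

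## II. The Witt class.

### 3. Symplectic bundles.

For $u\in W(K)$ let $\|u\|$ be the least dimension of a form representing $u$. This norm is subadditive. We write $[t]$ for the class of the one-dimensional form with coefficient $t$, and put $[0]=0$.

Let $(V,\omega)$ be a symplectic space of dimension $2n$. The Maslov index $\tau(L_0,L_1,L_2)\in W(K)$ of three Lagrangians is the class of the non-degenerate part of the quadratic form
$$-\omega(v_0,v_1)-\omega(v_1,v_2)-\omega(v_2,v_0)\quad\text{on }L_0\oplus L_1\oplus L_2 .$$
We use its standard properties ([LV], [Th]):

- it is alternating and satisfies the cocycle identity;
- it is preserved by symplectic isomorphisms, and changes sign under isomorphisms that reverse $\omega$;
- it is additive under orthogonal sums;
- $\|\tau(L_0,L_1,L_2)\|\le n$.

Fix a Lagrangian $L$. The cocycle $c(a,b)=\tau(L,aL,abL)$ on $Sp(V)$ has a cohomology class independent of $L$. This is the *Witt class* $w$. For $n=1$ and $L$ the first coordinate axis,
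$$c(a,b)=[-a_{21}\,b_{21}\,(ab)_{21}],\tag{3.1}$$
so $w$ is the class of [DJ1, Section 7]. For a closed word we write $w(x)=\langle w,[x]\rangle$.

**Lemma 3.1.** *The Witt class vanishes on $T(Sp(V))$.*

Proof. Let $Sp(V)$ act on the first summand of $(V,\omega)\oplus(V,-\omega)$, and let $\Gamma_a=\{(av,v)\mid v\in V\}$. The base Lagrangian $L\oplus L$ gives the cocycle $c$. The base Lagrangian $\Gamma_1$ gives the cohomologous cocycle
$$c'(a,b)=\tau(\Gamma_1,\Gamma_a,\Gamma_{ab})=\tau(\Gamma_{a^{-1}},\Gamma_1,\Gamma_b).$$
Exchanging the two summands reverses the form and takes $\Gamma_a$ to $\Gamma_{a^{-1}}$. Therefore
$$c'(a,b)=-\tau(\Gamma_a,\Gamma_1,\Gamma_{b^{-1}})=c'(b,a).$$
The class of a commuting pair is represented by the cycle $[a|b]-[b|a]$, on which $c'$ vanishes. ◇

We need two results of [DJ2].

- (Theorem A there.) The Witt class induces an isomorphism $Eq(SL(2,K))\to I^2(K)$.
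- (Theorem B there.) Every element of $I^2(K)$ of norm at most $4(g-1)$ is the Witt class of a flat $SL(2,K)$-bundle over $\Sigma_g$.

From now on $G$ is the simply connected Chevalley group of type $\Phi$ over $K$. We call it *symplectic* if $\Phi=C_n$, including $A_1=C_1$ and $B_2=C_2$.

**Proposition 3.2.** *If $G$ is symplectic, then $w$ induces an isomorphism $Eq(G)\to I^2(K)$. Otherwise $Eq(G)=0$.*

Proof. By Matsumoto's theorem [Ma], the homomorphism $SL(2,K)\to G$ attached to a long root is surjective on $H_2$.

In the symplectic case the Witt class of $G$ restricts to that of $SL(2,K)$. By Lemma 3.1 it is defined on $Eq(G)$. The composition $Eq(SL(2,K))\to Eq(G)\to W(K)$ is an isomorphism onto $I^2(K)$, and its first arrow is surjective. The claim follows.

In the other types the long root lies in a subsystem $A_2$, so $H_2(SL(3,K))\to H_2G$ is surjective. The group $H_2(SL(3,K))=K_2(K)$ is generated by the classes of the commuting pairs $\mathrm{diag}(a,a^{-1},1)$, $\mathrm{diag}(b,1,b^{-1})$. ◇

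In the symplectic case let $\tilde G=G\times W(K)$, with the product
$$(a,u)(b,v)=(ab,\;u+v+c(a,b)).$$
Since $c(a,a^{-1})=0$, we have $(a,u)^{-1}=(a^{-1},-u)$. Lift every letter $a$ of a word $x$ to $(a,0)$ and form the product of commutators. We denote the result by
$$\tilde\partial x=(\partial x,\;m(x)).$$
The map $\tilde\partial$ is multiplicative, and $\tilde\partial\bar x=(\tilde\partial x)^{-1}$. For closed $x$ we have $m(x)=w(x)$, by Milnor's formula [DJ2, Lemma 3.1].

Each pair contributes four values of $c$ to $m(x)$. Hence
$$\|m(x_{\le j})-m(x_{\le j-1})\|\le4n.\tag{3.2}$$
We call the sequence $m(x_{\le j})$, $j=0,\dots,g$, the *path* of $x$.

In the non-symplectic case we put $\tilde G=G$, $\tilde\partial=\partial$ and $m=0$.

### 4. Words and diagonal forms.

In this section $G=Sp(2n,K)$. For a sequence $t$ of elements of $K^*$ put $[t]_k=[t_1]+\dots+[t_k]$.

**Lemma 4.1.** *For every closed word $x$ of genus $g$ there is $t\in(K^*)^{4ng}$ such that $[t]_{4ng}=w(x)$ and $\|m(x_{\le j})-[t]_{4nj}\|\le1$ for all $j$.*

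Proof. We build an increasing sequence of diagonal forms. The $j$-th one represents $m(x_{\le j})$ and has dimension $4nj$ or $4nj-1$.

To pass to the next form, first append at most $4n$ entries, which is possible by (3.2). Then append pairs $1,-1$ until the dimension is as required. The last form has even dimension, because $w(x)\in I^2(K)$. We let $t$ be its sequence of entries. ◇

For the converse we write matrices as continued fractions; compare the Sturm sequences of Barge and Lannes [BL]. Put
$$E(p)=\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad\sigma(\lambda)=\begin{pmatrix}0&-\lambda^{-1}\\\lambda&0\end{pmatrix}.$$
A matrix in $SL(2,K)$ with lower-left entry $\lambda\ne0$ has a unique expression $E(p)\sigma(\lambda)E(q)$. Multiplication by $E(p)$, on either side, does not change the lower-left entry. For every $C\in SL(2,K)$,
$$\big(C\,E(p)\,\sigma(\lambda)\big)_{21}=\lambda\,(C_{21}\,p+C_{22}).\tag{4.1}$$
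If $A=E(p)\sigma(\alpha)E(q)$ and $B=E(p')\sigma(\beta)E(q')$, then
$$[A,B]=E(p)\,\sigma(\alpha)\,E(r_1)\,\sigma(\beta)\,E(r_2)\,\sigma(-\alpha)\,E(r_3)\,\sigma(-\beta)\,E(-p'),\tag{4.2}$$
where $r_1=q+p'$, $r_2=q'-q$ and $r_3=-p-q'$. The four numbers $p,r_1,r_2,r_3$ can be chosen freely, and they determine $q'$, $q$ and $p'$. In particular,
$$p'=p+r_1+r_2+r_3.\tag{4.3}$$

**Lemma 4.2.** *For every $t\in(K^*)^{4ng}$ there is a word $y$ of genus $g$, not necessarily closed, such that $\|m(y_{\le j})-[t]_{4nj}\|\le8n$ for all $j$.*

Proof. We choose the letters in the subgroup $SL(2,K)^n$, and take for $L$ the sum of the $n$ first axes. The cocycle $c$ is then the sum of $n$ cocycles (3.1). It suffices to treat $n=1$.

Choose $y_1$ so that $(\partial y_1)_{21}\ne0$. This produces an error of norm at most $8$. The later pairs will add no error.

Suppose that $C=\partial y_{\le j}$ has $C_{21}\neq0$. We look for $y_{j+1}=(A,B)$ as in (4.2), with $\alpha=\beta=1$. By (4.1), successive choices of $p,r_1,r_2,r_3$ give any prescribed non-zero values to the lower-left entries of
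$$CA,\qquad CAB,\qquad CABA^{-1},\qquad C[A,B].$$
By (3.1), the four summands
$$c(C,A),\quad c(CA,B),\quad c(CAB,A^{-1}),\quad c(CABA^{-1},B^{-1})$$
can therefore be made equal to $[t_{4j+1}],\dots,[t_{4j+4}]$. The matrix $C[A,B]$ again has a non-zero lower-left entry, so the induction continues. ◇

## III. Bounded stabilization.

In this part all constants may depend on $\Phi$. They never depend on $K$.

### 5. Bounded genus.

**Lemma 5.1.** *For every $D$ there is $h=h(D)$ with the following property. If $(a,u)\in\tilde G$ is a product of commutators and $\|u\|\le D$, then $(a,u)=\tilde\partial z$ for some word $z$ of genus $h$.*

Proof. By the Bruhat decomposition, $a$ is a product of at most $h_1$ root elements, where $h_1$ depends only on $\Phi$. Each root element is a commutator of a root element with an element of the torus. Thus $a=\partial z'$ for a word $z'$ of genus $h_1$. This settles the non-symplectic case.

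In the symplectic case, $(a,u)=\tilde\partial z'\cdot(1,v)$, and $\|v\|\le D+4nh_1$ by (3.2). The element $(1,v)$ is a product of commutators. So $v$ is the Witt class of a closed word, and $v\in I^2(K)$.

By [DJ2, Theorem B], $v=w(z'')$ for a closed word $z''$ in the long root subgroup $SL(2,K)$, of genus bounded in terms of $\|v\|$. We take $z=z'z''$, padded with copies of $\epsilon$. ◇

**Lemma 5.2.** *For every $h$ there is $k=k(h)$ with the following property. If $x,y$ are words of genus $h$ with $\tilde\partial x=\tilde\partial y$, then $x\epsilon^k\sim y\epsilon^k$.*

Proof. First we let $k$ depend on $K$, $x$ and $y$. The word $x\bar y$ is closed, and by Proposition 3.2 its class lies in $T(G)$. Lemma 2.1 gives $x\bar y\epsilon^j\sim\epsilon^{2h+j}$ for some $j$. By Fact 1.2(c) and (e),
$$x\epsilon^{2h+j}\sim x\bar y\,y\,\epsilon^j\sim(x\bar y\epsilon^j)\,y\sim y\epsilon^{2h+j}.$$

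Now suppose that no uniform $k$ exists. For each $i$ choose a field $K_i$ and words $x^i,y^i$ of genus $h$ over it, such that $\tilde\partial x^i=\tilde\partial y^i$ but $x^i\epsilon^i\not\sim y^i\epsilon^i$. Let $K$ be a non-principal ultraproduct of the $K_i$. It is infinite and of characteristic different from $2$. The two sequences of words define words $x,y$ over $K$.

The condition $\tilde\partial x=\tilde\partial y$ is first-order in the matrix entries. Indeed, $\partial x=\partial y$ is a system of polynomial equations. The element $m(x)-m(y)$ is represented by a symmetric matrix of fixed size with polynomial entries. The vanishing of its Witt class says that this matrix is congruent to a sum of hyperbolic planes and a zero matrix.

By Łoś's theorem, $\tilde\partial x=\tilde\partial y$ over $K$. By the first step, $x\epsilon^k$ and $y\epsilon^k$ are related, for some $k$, by twists along a finite sequence of curves.

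For a fixed curve, a twist is described as follows. One chooses an element $\zeta$ that commutes with the monodromy of the curve. One then replaces each letter by a fixed group word in the letters and $\zeta$; this word records where the corresponding loop crosses the curve. So being related by twists along our fixed sequence of curves is a first-order condition too.

Łoś's theorem now gives $x^i\epsilon^k\sim y^i\epsilon^k$ for infinitely many $i$. For $i\ge k$ this contradicts the choice of $x^i$ and $y^i$. ◇

### 6. Sweeping.

The next statement removes the dependence on the genus.

**Proposition 6.1.** *For every $D$ there is $s(D)$ with the following property. Let $x,y$ be words of the same, arbitrary, genus $g$. Suppose that $\tilde\partial x=\tilde\partial y$, and that*
$$\|m(x_{\le j})-m(y_{\le j})\|\le D\quad\text{for all }j.$$
*Then $x\epsilon^{s(D)}\sim y\epsilon^{s(D)}$.*

Proof. Put $\gamma_j=(\tilde\partial y_{\le j})^{-1}\,\tilde\partial x_{\le j}$. This is a product of commutators. In the symplectic case its second coordinate is $m(x_{\le j})-m(y_{\le j})$ plus one value of $c$, so it has norm at most $D+n$. In the other types there is no second coordinate.

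By Lemma 5.1 there are words $z^j$, of a genus $h$ that depends only on $D$, with $\tilde\partial z^j=\gamma_j$. Since $\gamma_0=\gamma_g=1$, we may take $z^0=z^g=\epsilon^h$.

The words $z^jx_{j+1}$ and $y_{j+1}z^{j+1}$ have genus $h+1$ and the same image under $\tilde\partial$. With $k=k(h+1)$, Lemma 5.2 gives
$$z^j\,x_{j+1}\,\epsilon^k\sim y_{j+1}\,z^{j+1}\,\epsilon^k.$$
By Fact 1.2(c), the factor $\epsilon^k$ can be moved to any position in a word. The same $k$ handles can therefore be used for every $j$, and all the words
$$y_{\le j}\;z^j\;x_{>j}\;\epsilon^k,\qquad j=0,\dots,g,$$
are equivalent. The first is equivalent to $x\epsilon^{h+k}$, and the last is $y\epsilon^{h+k}$. We put $s(D)=h+k$. ◇

**Theorem 6.2.** *There is an integer $s=s(\Phi)$ with the following property. Let $x,x'$ be closed words of the same genus.*

*a) If $G$ is symplectic, then $x\epsilon^s\sim x'\epsilon^s$ if and only if $w(x)=w(x')$.*

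*b) If $G$ is not symplectic, then $x\epsilon^s\sim x'\epsilon^s$.*

Proof. Part (b) is Proposition 6.1 with $D=0$.

In part (a), the Witt class is invariant under twists of words and of bundles, by Lemma 3.1 and [DJ2, Theorem 5.1]. For the converse, let $g$ be the genus and suppose that $w(x)=w(x')=u$.

**A chain of forms.** Lemma 4.1 assigns sequences $t,t'\in(K^*)^{4ng}$ to $x$ and $x'$. The corresponding diagonal forms have the same dimension and the same Witt class, so they are isometric.

Witt's chain equivalence theorem [Lam, I.5.2] gives sequences
$$t=t^0,\ t^1,\ \dots,\ t^r=t'$$
in which each step changes at most two entries and preserves the isometry class of the binary form on those entries. Consequently
$$\|[t^i]_k-[t^{i+1}]_k\|\le2\quad\text{for all }i,k,\qquad [t^i]_{4ng}=u.\tag{6.1}$$

**A chain of bundles.** Let $y^i$ be the word that Lemma 4.2 assigns to $t^i$. Since $(1,u)=\tilde\partial x$, the element $(\tilde\partial y^i)^{-1}(1,u)$ is a product of commutators. Its second coordinate is $u-m(y^i)$, of norm at most $8n$.

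Put $h_0=h(8n)$. Lemma 5.1 gives a word $e^i$ of genus $h_0$ such that $Y^i=y^ie^i$ satisfies $\tilde\partial Y^i=(1,u)$. Consider the words
$$x\epsilon^{h_0},\ Y^0,\ Y^1,\ \dots,\ Y^r,\ x'\epsilon^{h_0}.\tag{6.2}$$
They all have genus $g+h_0$ and the same image under $\tilde\partial$.

**Comparing neighbours.** For $j\le g$, the paths of two neighbours in (6.2) differ by at most $16n+2$. This follows from Lemma 4.1, Lemma 4.2 and (6.1). For $j>g$, inequality (3.2) shows that each path is within $8n+4nh_0$ of $u$.

Thus Proposition 6.1 applies to every pair of neighbours, with
$$D=16n+2+8nh_0.$$
After we append $\epsilon^{s(D)}$, all the words (6.2) are equivalent. The length $r$ of the chain does not matter, because the spare handles are restored after each step. We take $s=h_0+s(D)$. ◇

Every bundle over $\Sigma_g$ comes from a closed word $x$, and adding $s$ trivial handles replaces $x$ by $x\epsilon^s$. So Theorem A follows.

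**Remark 6.3.** Consider symplectic bundles that are trivial over a subsurface of genus $s$. Up to a diffeomorphism, which acts by twists, they are the bundles $P^{(s)}$.

1) Over $\mathbf R$, their twist classes are distinguished by the signature of the Witt class.

2) Over a non-archimedean local field we have $I^2(K)=\mathbf Z/2$. In large genus there are therefore exactly two twist classes of such bundles.

3) Over $\mathbf Q$, the torsion part of the Witt class (cf. [DJ1, Remark 7.4]) accounts for all the twist invariants of such bundles beyond the real signature.

## IV. Number fields.

### 7. Approximation with prescribed Witt class.

In this section $G=SL(2)$ and $N=4g$. We use coordinates close to the $\lambda$-lengths of Penner [Pe] and Kashaev [Ka]. In them the space of flat bundles is fibred in quadrics, and the Witt class is constant on the fibres.

Let $C_1,\dots,C_N$ be the letters $A_1,B_1,A_1^{-1},B_1^{-1},\dots$ of the surface relation. Put
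$$\lambda_j=(C_j)_{21},\qquad d_j=(C_1\cdots C_j)_{21}.$$
The $\lambda_j$ come in blocks $(\alpha_i,\beta_i,-\alpha_i,-\beta_i)$. Moreover $d_1=\lambda_1$ and $d_{N-1}=-\lambda_N$.

Assume that all the $\lambda_j$ and $d_1,\dots,d_{N-1}$ are non-zero. By (3.1), the Witt class is
$$\sum_{j=1}^{N-2}[t_j],\qquad t_j=-d_j\,\lambda_{j+1}\,d_{j+1}.\tag{7.1}$$

Write $C_j=E(p_j)\sigma(\lambda_j)E(q_j)$ and put $r_j=q_j+p_{j+1}$, with indices modulo $N$. Then
$$\sigma(\lambda_1)E(r_1)\cdots\sigma(\lambda_N)E(r_N)=1,\tag{7.2}$$
$$r_1+\dots+r_N=0.\tag{7.3}$$

Conversely, take $\lambda_j$ in blocks as above, a solution $r$ of (7.2) and (7.3), and any $p_1$. Formula (4.2) recovers the pairs $(A_i,B_i)$ one after another. By (4.3), the parameter $p$ increases from one pair to the next by the sum of four consecutive $r_j$. So (7.3) is exactly the condition that the process closes up. We obtain a representation that depends rationally on the data.

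**Lemma 7.1.**

*a) Given non-zero $\alpha_i,\beta_i$ and non-zero $d_2,\dots,d_{N-2}$, there is a unique solution $r$ of (7.2) whose partial products have these lower-left entries. It is a regular function of the data.*

*b) Let $\mu_1,\dots,\mu_g$ be non-zero. For each $i$, divide the four $\lambda_j$ of the $i$-th block by $\mu_i$, and multiply $r_{4i-3}$ and $r_{4i-1}$ by $\mu_i^2$. This preserves (7.2) and the square class of each $t_j$. It turns (7.3) into*
$$H_0+\sum_{i=1}^gH_i\,\mu_i^2=0,\qquad\text{where }H_i=r_{4i-3}+r_{4i-1},\quad H_0=\sum_{j\text{ even}}r_j.\tag{7.4}$$

Proof. a) By (4.1), the values $d_2,\dots,d_{N-1}$ determine $r_1,\dots,r_{N-2}$ in turn. The partial product ending in $\sigma(\lambda_{N-1})$ has lower-left entry $-\lambda_N$. It therefore has a unique expression $E(-r_N)\sigma(-\lambda_N)E(-r_{N-1})$, and this is (7.2).

b) We have the identity
$$\sigma(\lambda/\mu)\,E(\mu^2r)\,\sigma(\lambda'/\mu)=\sigma(\lambda)\,E(r)\,\sigma(\lambda').$$
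So (7.2) is preserved, and so is $d_j$ for even $j$. For odd $j$ in the $i$-th block, $d_j$ is divided by $\mu_i$. Hence $t_j$ is divided by $\mu_i^2$, where $i$ is the block of $j+1$. ◇

**Theorem 7.2.** *Let $K$ be a number field, $S$ a finite set of places containing the real ones, $g\ge5$, and $w\in I^2(K)$. Let $\rho_v\colon\pi_1\Sigma_g\to SL(2,K_v)$, $v\in S$, be absolutely irreducible representations whose Witt classes are the images of $w$. Then $(\rho_v)_{v\in S}$ lies in the closure of the set of representations into $SL(2,K)$ with Witt class $w$.*

Proof. **General position.** The Witt class is locally constant on $\mathrm{Hom}(\pi_1\Sigma_g,SL(2,K_v))$. Indeed, a generic section over the vertices of a triangulation expresses it as a sum of symbols with non-zero arguments [DJ1, Theorem 4.4], and square classes are open.

The representation variety is absolutely irreducible [RBC], and $\rho_v$ is a smooth point of it. None of the functions $\lambda_j$, $d_1,\dots,d_{N-1}$, $H_1,\dots,H_g$ vanishes identically:

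- for $\lambda_j$ and $d_j$, take a generic conjugate of a Fuchsian representation;
- for $H_i$, put a generic pair $(A,B)$ on the $i$-th handle, the pair $(B,A)$ on an adjacent handle, and the trivial pair on the others.

After a small perturbation we may thus assume that all these functions are non-zero at every $\rho_v$. We mark their values with a superscript $v$.

**A global form.** We claim that $\|w\|\le N-2$. If $\|w\|\ge5$, then by the Hasse–Minkowski theorem the anisotropic representative of $w$ is definite at some real place $v$. That place lies in $S$, so (7.1) bounds its dimension by $N-2$.

The class $w$ is therefore represented by a form $Q$ of dimension $N-2$. Since $w\in I^2(K)$ and $(N-2)/2$ is odd, the determinant of $Q$ is $-1$ modulo squares.

For $v\in S$, the form $Q$ has an orthogonal basis over $K_v$ with values $t_j^v$. Approximate these bases simultaneously by one basis over $K$, and orthogonalize it. We obtain a diagonalization $\langle\theta_1,\dots,\theta_{N-2}\rangle$ of $Q$ with $\theta_j$ close to $t_j^v$ for all $v\in S$.

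**Solving (7.2).** Choose $\alpha_i,\beta_i,p_1\in K$ close to their local values. Put $d_1=\lambda_1$, $d_{N-1}=-\lambda_N$, and
$$d_{j+1}=-\frac{\theta_j}{d_j\lambda_{j+1}}\qquad(1\le j\le N-3).$$
Then every $d_j$ is close to $d_j^v$, and $t_j=\theta_j$ for $j\le N-3$. Modulo squares,
$$\prod_{j=1}^{N-2} t_j\equiv d_1\,d_{N-1}\,\lambda_2\cdots\lambda_{N-1}=-\prod_{j=1}^N\lambda_j\equiv-1.$$
Hence $t_{N-2}\equiv\theta_{N-2}$ as well, and the sum (7.1) equals $w$. Lemma 7.1(a) gives a solution $r$ of (7.2) over $K$ that is close to every $r^v$.

**Solving (7.3).** For $i\ge1$ the coefficient $H_i$ is close to $H_i^v\ne0$. The sum $H_0+\dots+H_g$ is close to $0$ at every $v\in S$. Solving for $\mu_1$, we see that the quadric (7.4) has a smooth $K_v$-point close to $(1,\dots,1)$.

A place outside $S$ is finite or complex. There the form $\langle H_1,\dots,H_g\rangle$ is isotropic, because $g\ge5$, so the quadric has a smooth point.

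By the Hasse–Minkowski theorem the quadric has a smooth $K$-point. Its smooth locus is then a rational variety, and satisfies weak approximation. We can therefore solve (7.4) with $\mu\in(K^*)^g$ close to $(1,\dots,1)$ at all $v\in S$.

Rescale the data as in Lemma 7.1(b). Now both (7.2) and (7.3) hold. The resulting representation over $K$ is close to every $\rho_v$, and its Witt class is $w$. ◇

**Corollary 7.3.** *For $g\ge5$, the variety of absolutely irreducible representations $\pi_1\Sigma_g\to SL(2)$ satisfies weak approximation over every number field.*

Proof. Enlarge $S$ so that it contains the real places, choosing any absolutely irreducible representations at the new ones. Represent the local Witt classes by diagonal forms of one even dimension. Approximate all their entries but the last by elements of $K$, and choose the last entry so that the signed discriminant is trivial. This gives $w\in I^2(K)$ with the required local images, and Theorem 7.2 applies. ◇
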